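# Global weak solutions for heat-conducting Oldroyd-B, Giesekus and Johnson–Segalman fluids with stress diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathory, Bulíček and Málek constructed large-data weak solutions of the Navier–Stokes–Fourier system coupled with the diffusive Johnson–Segalman model. They require a coercive, superquadratic relaxation term, which excludes the Oldroyd-B and Giesekus models. We prove a theorem that strictly contains theirs and covers both models in every dimension. Under mild growth conditions on the transport coefficients at high temperature, the relaxation term needs no coercivity: the second law and polynomial growth suffice. The main tool is an $L^p$ estimate for the negative part of the entropy, in which the stretching terms cancel exactly.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with normal $\mathbf n$. For $T>0$ put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Let $\mathbb S$ be the symmetric matrices and $\mathbb S_+$ the positive definite ones. Write $Dv$ and $Wv$ for the symmetric and antisymmetric parts of $\nabla v$. Fix $a\in\mathbb R$, $\alpha\ge0$ and $c_v,\mu>0$. The system of [1] is

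$$
\begin{aligned}
&\partial_tv+\operatorname{div}(v\otimes v-S)+\nabla\pi=g,\qquad \operatorname{div}v=0,\\
&\partial_tB+v\cdot\nabla B-\operatorname{div}(\lambda(\theta)\nabla B)+P(\theta,B)=\mathcal A,\\
&c_v(\partial_t\theta+v\cdot\nabla\theta)-\operatorname{div}(\kappa(\theta)\nabla\theta)=S:Dv,
\end{aligned}\tag{1.1}
$$

where

$$S=2\nu(\theta)Dv+2a\mu\theta B,\qquad \mathcal A=Wv\,B-B\,Wv+a(Dv\,B+B\,Dv).$$

On $\Sigma$ we impose $v\cdot\mathbf n=0$, $(S\mathbf n+\alpha v)_{\rm tan}=0$, $\partial_{\mathbf n}B=0$ and $\partial_{\mathbf n}\theta=0$. The energy and entropy are

$$E=\tfrac12|v|^2+c_v\theta,\qquad \eta=c_v\ln\theta-f(B),\qquad f(B)=\mu(\operatorname{tr}B-d-\ln\det B).$$

We write $\eta^-=\max\{-\eta,0\}$ and

$$\Theta=1+\theta,\quad b=1+|B|,\quad X=\nabla\ln\theta,\quad Y=\nabla f(B),\quad G_i=B^{-1/2}(\partial_iB)B^{-1/2}.$$

The entropy production is

$$\xi=\frac{2\nu|Dv|^2}{\theta}+\kappa|X|^2+\mu\lambda|G|^2+\mu P:(I-B^{-1}).$$

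The symbol $\simeq$ means that the ratio lies between two positive constants.

### 1.1. Known results

The best result we know for (1.1) is due to Bathory, Bulíček and Málek [1, Theorem 3.1]. They assume that $\nu\simeq\lambda\simeq1$, that $\kappa\simeq\Theta^r$, and that $P$ is coercive and grows like $B^{q+1}$, where

$$r>1-\frac2d,\qquad q>1+\frac{2}{r-1+2/d}.\tag{1.2}$$

As they point out, this excludes the Oldroyd-B law $P=B-I$ and the Giesekus law $P=B^2-B$.

Purely spherical elastic stresses were treated in [2]. Heat-conducting Giesekus fluids without stress diffusion were treated by Bulíček and Woźnicki [3] in two dimensions and by Bulíček, Los and Woźnicki [4] in three. These two papers allow bounded transport coefficients. However, they need the quadratic Giesekus term and a bounded elastic modulus, so they cover neither the Oldroyd-B law nor the modulus $\mu\theta$ in (1.1).

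For isothermal Oldroyd-B fluids, large-data solutions are known for $a=0$ [5]. With stress diffusion they are known in two dimensions [6, 7], and in three dimensions after a modification of the free energy [8].

### 1.2. Hypotheses and weak solutions

Let $V=\{u\in H^1(\Omega)^d:\operatorname{div}u=0,\ u\cdot\mathbf n=0\}$, and let $L^2_{\rm div}$ be its closure in $L^2$. We assume the following.

**(H1)** The functions $\nu,\kappa,\lambda$ are continuous on $(0,\infty)$, with $\nu\simeq\Theta^m$, $\kappa\simeq\Theta^r$, $\lambda\simeq\Theta^s$, and

$$0\le m<\tfrac2d,\qquad 0\le s\le r,\qquad \rho:=r+m-1+\tfrac2d>0 .$$

**(H2)** The map $P:(0,\infty)\times\mathbb S_+\to\mathbb S$ is continuous, and for some $q\ge0$

$$P:(I-B^{-1})\ge0,\qquad |P|\le Cb^{q+1}.$$

**(H3)** $g\in L^2(Q)$, $v_0\in L^2_{\rm div}$, $\theta_0>0$ and $B_0\in\mathbb S_+$ a.e., and $\theta_0,\eta_0\in L^1(\Omega)$.

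A *test function* is a Lipschitz function on $\overline Q$ that vanishes at $t=T$. We say that $\partial_tu+\operatorname{div}\mathbf j=F$ holds *weakly* if $u,\mathbf j,F\in L^1(Q)$ and

$$-\int_Q(u\,\partial_t\varphi+\mathbf j\cdot\nabla\varphi)-\int_\Omega u_0\varphi(0)=\int_QF\varphi$$

for all test functions $\varphi$. For inequalities we take $\varphi\ge0$.

The following are the balance laws required in [1].

**Definition.** A *weak solution* is a triple $(v,B,\theta)$ with $\theta>0$ and $B\in\mathbb S_+$ a.e.,

$$v\in L^2(0,T;V)\cap C_w([0,T];L^2_{\rm div}),\qquad \theta,B,\ln\theta,\ln\det B\in L^\infty L^1\cap L^1W^{1,1},$$

and $S\in L^1(Q)$, that has the following properties.

1. For all test fields with $\phi(t)\in V$,
$$\int_Q\big(-v\cdot\partial_t\phi+(S-v\otimes v):\nabla\phi-g\cdot\phi\big)+\alpha\int_\Sigma v\cdot\phi=\int_\Omega v_0\cdot\phi(0).\tag{1.3}$$

2. Weakly,
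$$\begin{aligned}
\partial_tB+\operatorname{div}(B\otimes v-\lambda\nabla B)&=\mathcal A-P,\\
\partial_t(c_v\theta)+\operatorname{div}(c_v\theta v-\kappa\nabla\theta)&\ge S:Dv,\\
\partial_t\eta+\operatorname{div}(\eta v-\kappa X+\lambda Y)&\ge\xi .
\end{aligned}\tag{1.4}$$

3. For a.e. $t$,
$$\int_\Omega E(t)+\alpha\int_0^t\!\!\int_{\partial\Omega}|v|^2=\int_\Omega E_0+\int_0^t\!\!\int_\Omega g\cdot v.\tag{1.5}$$

4. As $t\to0$ outside a null set, $(v,B,\theta)(t)\to(v_0,B_0,\theta_0)$ in $L^2\times L^1\times L^1$.

### 1.3. Main theorem

**Theorem 1.** *Assume (H1)–(H3) and one of the following.*

**(I)** *For some $p\ge3$ we have $\eta_0^-\in L^p(\Omega)$ and*

$$r-s<\frac1{p-1}<\frac\rho2,\qquad q+1<p\Big(1+\frac2d\Big).$$

**(II)** *We have $m=s=0$, $B_0\in L^q(\Omega)$, $P:B^{q-1}\ge c|B|^{2q}-C$ with $c>0$, and*

$$q>1+\min\Big\{\frac{2}{r-1+2/d},\ \frac{2-2/d}{(r-1)_+}\Big\}.$$

*The second entry is $+\infty$ if $r\le1$. In this case put $p=q$.*

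*Then a weak solution exists, and it has the following further properties.*

**(a)** *$B\in C_w([0,T];L^p)$. For every $\beta\in(0,1)$, $\Theta^{(r+\beta)/2}\in L^2H^1$ and $\theta\in L^{r+\beta+2/d}(Q)$. In case (I), $B\in L^{p(1+2/d)}(Q)$. In case (II), $B\in L^{2q}(Q)$, $B^{q/2}\in L^2H^1$ and $S\in L^2(Q)$.*

**(b)** *Let $d\le3$ and $\partial\Omega\in C^{1,1}$. There is a pressure $\pi\in L^\ell(Q)$ with $\ell>\frac{2(d+2)}{d+4}$, and $\ell=1+\frac2d$ in case (II). Identity (1.3), with $S-\pi I$ in place of $S$, holds for all test fields with $\phi\cdot\mathbf n=0$. The local energy equality holds for all test functions:*

$$\int_Q\Big(-E\partial_t\varphi+\big(\kappa\nabla\theta+Sv-(E+\pi)v\big)\cdot\nabla\varphi-g\cdot v\,\varphi\Big)+\alpha\int_\Sigma|v|^2\varphi=\int_\Omega E_0\varphi(0).\tag{1.6}$$

**(c)** *Let $s=r$, so that $\Lambda:=\sup_\theta\frac{(\kappa-c_v\lambda)^2}{4\kappa\lambda}$ is finite. If $\varepsilon>0$ and $\varepsilon\Lambda\le1$, then*

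$$\int_\Omega e^{-\varepsilon\eta(t)}\le\int_\Omega e^{-\varepsilon\eta_0}\quad\text{for a.e. }t.$$

*If the right side is finite, then $e^{\varepsilon'|B|}\in L^\infty L^1$ for some $\varepsilon'>0$. If $\kappa=c_v\lambda$, then $\eta\ge\operatorname{ess\,inf}\eta_0$.*

Taking $s=r$ and $q=1$ in (I) gives the classical models.

**Corollary 2.** *Let $a\in\mathbb R$ and $P=k_1(\theta)(B-I)+k_2(\theta)(B^2-B)$, where $k_1,k_2\ge0$ are bounded and continuous. Assume one of the following for the continuous coefficients $\nu,\kappa,\lambda$:*

- *$d\ge2$, $\nu\simeq1$ and $\kappa\simeq\lambda\simeq\Theta^r$, with $r>1-2/d$;*
- *$d\in\{2,3\}$, $\kappa\simeq\lambda\simeq1$ and $\nu\simeq\Theta^m$, with $1-2/d<m<2/d$;*
- *$d\in\{2,3\}$ and $\nu\simeq\kappa\simeq\lambda\simeq\sqrt\Theta$.*

*Then a weak solution exists for all data satisfying (H3) with $\eta_0^-\in L^p$, where $p\ge3$ and $p>1+2/\rho$.*

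**What is new.** Case (I) removes the coercivity of $P$ altogether. When $s=r$ and $\eta_0$ is bounded below, every $P$ satisfying (H2) is allowed, including $P=0$. To our knowledge, Corollary 2 is the first large-data existence result for the heat-conducting Oldroyd-B system with a full tensorial stress and $a\ne0$.

Case (II) contains the theorem of [1] (see Remark 7). Within the coefficient class of [1], it strictly enlarges the range (1.2) whenever $r>3-2/d$.

**Scope.** Case (I) needs $\nu$ or $\lambda$ to grow as $\theta\to\infty$, although all coefficients may be constant on any prescribed bounded temperature range. We do not settle the Oldroyd-B case with both $\nu$ and $\lambda$ bounded, nor the isothermal problem.

**Method.** The stretching terms cancel in the equation for $\eta$, and hence in the equation for any function of $\eta$. We show that the entropy production absorbs the cross-diffusion in the equation for $(\eta^-)^p$, up to a controlled error. This bounds $B$, because $|B|\le C(1+\eta^-+\ln\Theta)$. It also gives a weighted viscous dissipation, which controls the critical term $\theta B:Dv$.

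Nonlinear functions of the entropy are classical in the minimum entropy principle of gas dynamics; see Tadmor [9] and Guermond–Popov [10]. The cut-off of the stretching terms, the positivity argument and the test function $B^{q-1}$ come from [1, 8]. The temperature estimate is of Boccardo–Gallouët type [11], and the pressure is constructed as in [12].

## 2. Tools

"Bounded in $L^{\ell+}$" means bounded in $L^{\ell+\delta}(Q)$ for some fixed $\delta>0$.

**Algebra.** Apply $x+|\ln x|\le3(x-\ln x)$ to $\theta$ and to the eigenvalues of $B$. This gives

$$\theta+|\ln\theta|+|B|+|\ln\det B|\le C(1+c_v\theta-\eta),\qquad b\le C(1+\eta^-+\ln\Theta).\tag{2.1}$$

We have $\partial_iB=B^{1/2}G_iB^{1/2}$, $Y_i=\mu(B-I):G_i$ and $\partial_i\ln\det B=\operatorname{tr}G_i$. Hence

$$|\nabla B|+|Y|\le Cb|G|,\qquad|\nabla\ln\det B|\le C|G|.\tag{2.2}$$

Since $f'(B)=\mu(I-B^{-1})$ and $\operatorname{div}v=0$, cyclicity of the trace gives

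$$\mathcal A:B^{q-1}=2aB^q:Dv,\qquad\mathcal A:f'(B)=2a\mu B:Dv,\qquad\nabla B:\nabla f'(B)=\mu|G|^2.\tag{2.3}$$

**Exponents.** Put

$$L=r+1+\tfrac2d=\rho+2-m,\qquad \ell_0=\tfrac{2(d+2)}{d+4}.$$

The exponent $\ell_0$ is conjugate to $2+4/d$, and $L>\ell_0$. Indeed, $L\ge1+2/d>\ell_0$ if $d\le3$, and $L>2-2/d\ge\ell_0$ if $d\ge4$.

**Lemma 3.** *If $\epsilon>0$, $Z\in H^1(\Omega)$ and $\int_\Omega|Z|^\epsilon\le C_0$, then*

$$\|Z\|_{H^1}^2+\int_\Omega|Z|^{2+2\epsilon/d}\le C(1+\|\nabla Z\|_2^2),\qquad C=C(\Omega,\epsilon,C_0).$$

*Proof.* By Chebyshev's inequality, $|Z|\le C$ on half of $\Omega$. Poincaré's inequality therefore bounds the first term. The second is at most $C\|Z\|_{H^1}^2(\int|Z|^\epsilon)^{2/d}$. For $d\ge3$ this follows from the Hölder and Sobolev inequalities. For $d=2$, apply the embedding $W^{1,1}\subset L^2$ to $|Z|^{1+\epsilon/2}$. ∎

**Lemma 4.** *Suppose $c_n\to c$ a.e., $z_n\rightharpoonup z$ in $L^1(Q)$, and $c_nz_n$ is bounded in $L^\ell(Q)$ with $1<\ell<\infty$. Then $c_nz_n\rightharpoonup cz$ in $L^\ell(Q)$.*

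*Proof.* By Egorov's theorem, outside a set of arbitrarily small measure $c$ is bounded and $c_n\to c$ uniformly. This identifies every weak limit point. ∎

**Linear theory.** For $\mathcal X=V$ or $H^1$, let $\mathcal W(\mathcal X)=L^2(0,T;\mathcal X)\cap H^1(0,T;\mathcal X^*)$. Consider the linear Stokes problem with Navier slip, or the Neumann heat equation, with a measurable diffusion coefficient between two fixed positive constants. For right sides in $L^2(0,T;\mathcal X^*)$ and $L^2$ data, Lions' theorem gives a unique solution in $\mathcal W(\mathcal X)$, with the usual bound. For the Stokes problem this uses Korn's inequality. We also use the following stability property.

**(S)** If the coefficients converge in measure, the right sides converge in $L^2(0,T;\mathcal X^*)$, and the initial datum is fixed, then the solutions converge in $L^2(0,T;\mathcal X)$.

To prove (S), test the difference of the equations with the difference of the solutions. The error is the difference of the coefficients times the gradient of the limit solution, and it tends to zero in $L^2(Q)$ by dominated convergence.

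**Compactness.** A family bounded in $L^1W^{1,1}$, with time derivatives bounded in $L^1(0,T;(W^{1,\infty})^*)$, is relatively compact in $L^1(Q)$. Bounded sets of $\mathcal W(\mathcal X)$ are relatively compact in $L^2(Q)$. Both statements are cases of the Aubin–Lions–Simon lemma [13, Corollary 4].

## 3. Approximate solutions

Let

$$K_n=\{(\theta,B):\ n^{-1}\le\theta\le n,\ \ n^{-1}I\le B\le nI\}.$$

For $n\ge2$, choose a continuous $\chi_n:\mathbb R\times\mathbb S\to[0,1]$ that is supported in the interior of $K_n$ and equals $1$ on $K_{n-1}$. Choose $\zeta_n\in C_c([0,\infty);[0,1])$ with $\zeta_n=1$ on $[0,n]$. Put

$$\nu_n(\theta)=\nu(\min\{\theta,n\}),\qquad P_n=\chi_nP+(1-\chi_n)b^q(B-I).$$

The map $P_n$ is continuous on $\mathbb R\times\mathbb S$. On $(0,\infty)\times\mathbb S_+$ it satisfies (H2), and in case (II) the coercivity condition, with constants independent of $n$. This is because $b^q(B-I)$ has these properties.

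Let $(\theta_0^n,B_0^n)$ equal $(\theta_0,B_0)$ where this pair lies in $K_n$, and $(1,I)$ elsewhere. At each point the corresponding entropy $\eta_0^n$ equals $\eta_0$ or $0$. By (2.1) and dominated convergence, $\theta_0^n,B_0^n,\eta_0^n$ converge in $L^1$ to $\theta_0,B_0,\eta_0$.

For $N\ge1$, set

$$\tilde S=2\nu_nDv+2a\mu\chi_n\theta B,\qquad h=\min\{2\nu_n|Dv|^2,N\},\qquad R=2\nu_n|Dv|^2-h\ge0.$$

We consider the following problem, with data $(v_0,B_0^n,\theta_0^n)$ and with (3.2), (3.3) understood weakly:

$$\langle\partial_tv,\phi\rangle+\int_\Omega\big(\tilde S-\zeta_n(|v|)v\otimes v\big):\nabla\phi+\alpha\int_{\partial\Omega}v\cdot\phi=\int_\Omega g\cdot\phi\quad(\phi\in V),\tag{3.1}$$

$$\partial_tB+\operatorname{div}(B\otimes v-\lambda\nabla B)=\chi_n\mathcal A-P_n,\tag{3.2}$$

$$c_v\partial_t\theta+\operatorname{div}(c_v\theta v-\kappa\nabla\theta)=h+2a\mu\chi_n\theta B:Dv.\tag{3.3}$$

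**Lemma 5.** *Problem (3.1)–(3.3) has a solution $v\in\mathcal W(V)$, $B,\theta\in\mathcal W(H^1)$ with*

$$n^{-1}I\le B\le nI,\qquad n^{-1}\le\theta\le M:=n+NT/c_v.$$

*Proof.* Take $(\bar v,\bar B,\bar\theta)\in L^2(Q;\mathbb R^d\times\mathbb S\times\mathbb R)$. Let $\hat\theta$ be $\bar\theta$ truncated to $[1/n,M]$. Let $\hat B$ be $\bar B$ with each entry truncated to $[-n,n]$.

First solve the linear problem (3.1) with $(\hat\theta,\hat B)$ in place of $(\theta,B)$ and with $\bar v$ in the convective term. With the resulting $v$, solve the linear problems obtained from (3.2) and (3.3) by replacing $(\theta,B)$ with $(\hat\theta,\hat B)$ everywhere except in $\partial_tB$, $\nabla B$, $\partial_t\theta$ and $\nabla\theta$. The convective terms $\operatorname{div}(\hat B\otimes v)$ and $\operatorname{div}(\hat\theta v)$ are then given elements of $L^2(0,T;(H^1)^*)$.

The solutions are bounded in the spaces $\mathcal W$ independently of the input. By (S) and dominated convergence, they depend continuously on it. Schauder's theorem in $L^2(Q)$ gives a fixed point.

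We show that the truncations are inactive at the fixed point. In each test below, the convective term has the form $\int_\Omega v\cdot\nabla\Psi$ with $\Psi\in H^1$, and so it vanishes.

Where $\theta\notin[1/n,n]$ we have $\chi_n=0$, so the right side of the temperature equation lies in $[0,N]$. Testing with $(1/n-\theta)_+$ and $(\theta-n-Nt/c_v)_+$ gives $1/n\le\theta\le M$.

Where $\pm B_{ij}>n$ we have $\chi_n(\hat\theta,\hat B)=0$ and $\pm(P_n)_{ij}\ge0$. Testing the equation for $B_{ij}$ with $(\pm B_{ij}-n)_+$ gives $\hat B=B$.

Finally, let $y=Bz\cdot z$ for a fixed unit vector $z$. Where $y\notin[1/n,n]$ we have $\chi_n=0$ and $P_nz\cdot z=b^q(y-1)$. Testing the equation for $y$ with $(y-n)_+$ and $(1/n-y)_+$ gives $1/n\le y\le n$. Letting $z$ range over a countable dense set completes the proof. ∎

The pair $(\theta,B)$ takes values in a compact convex subset of $(0,\infty)\times\mathbb S_+$. Mollification in time therefore justifies the chain rule for any $C^2$ function of $(\theta,B)$. We use this freely below.

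## 4. Basic estimates

In this section $C$ is independent of $n$ and $N$.

Put $Z_n(y)=\int_0^y\zeta_n(z)z\,dz$. Then $\zeta_n(|v|)v\otimes v:\nabla v=v\cdot\nabla Z_n(|v|)$, which has integral zero. Testing (3.1) with $v$ gives

$$\frac12\frac d{dt}\|v\|_2^2+\int_\Omega2\nu_n|Dv|^2+\alpha\int_{\partial\Omega}|v|^2=\int_\Omega(g\cdot v-2a\mu\chi_n\theta B:Dv).\tag{4.1}$$

Adding the integral of (3.3), we get

$$\frac d{dt}\int_\Omega E+\int_\Omega R+\alpha\int_{\partial\Omega}|v|^2=\int_\Omega g\cdot v.\tag{4.2}$$

Multiply (3.3) by $1/\theta$ and subtract (3.2) multiplied by $f'(B)$. By (2.3) the stretching terms cancel, and weakly

$$\partial_t\eta+\operatorname{div}(\eta v-\kappa X+\lambda Y)=\tilde\xi:=\frac h\theta+\kappa|X|^2+\mu\lambda|G|^2+\mu P_n:(I-B^{-1}).\tag{4.3}$$

All four terms of $\tilde\xi$ are nonnegative. For $0<\beta<1$, multiplying (3.3) by $\Theta^{\beta-1}$ gives

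$$\partial_t\frac{c_v\Theta^\beta}\beta+\operatorname{div}\Big(\frac{c_v\Theta^\beta}\beta v-\kappa\Theta^{\beta-1}\nabla\theta\Big)=(1-\beta)\kappa\Theta^{\beta-2}|\nabla\theta|^2+\Theta^{\beta-1}(h+2a\mu\chi_n\theta B:Dv).\tag{4.4}$$

Apply Gronwall's lemma to (4.2), integrate (4.3), and use (2.1). The result is

$$\sup_t\int_\Omega\big(|v|^2+\theta+|\ln\theta|+|B|+|\ln\det B|\big)+\int_Q\tilde\xi\le C.\tag{4.5}$$

The remaining estimates are expressed through the finite quantity

$$J=1+\int_Q\chi_n\theta|B||Dv|.$$

From (4.1), Korn's inequality and Lemma 3,

$$\int_Q\big(\nu_n|Dv|^2+|\nabla v|^2+|v|^{2+4/d}\big)\le CJ.\tag{4.6}$$

Integrating (4.4) gives $\int_Q\kappa\Theta^{\beta-2}|\nabla\theta|^2\le C_\beta J$. Hence

$$\int_Q\big(\kappa\Theta^\beta|X|^2+\Theta^{r+\beta+2/d}\big)+\int_0^T\|\Theta^{(r+\beta)/2}\|_{H^1}^2\le C_\beta J\qquad(0<\beta<1).\tag{4.7}$$

For the first term we used (4.5) on $\{\theta<1\}$. For the other two we used Lemma 3 with $Z=\Theta^{(r+\beta)/2}$ and $\epsilon=2/(r+\beta)$.

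If $J$ is bounded, then $\Theta$ is bounded in $L^\ell(Q)$ for all $\ell<L$, and

$$\theta v,\quad\kappa X,\quad\kappa\nabla\theta\quad\text{are bounded in }L^{1+}.\tag{4.8}$$

The first two bounds follow from $L>\ell_0$ and $L>r$. For the third, write

$$\kappa|\nabla\theta|\le(\kappa\Theta^\beta|X|^2)^{1/2}(\kappa\Theta^{2-\beta})^{1/2}$$

and take $\beta>1-2/d$, so that $r+2-\beta<L$.

**Choice of $N$.** Fix $n$. Since $\chi_n\theta|B|\le C_n$, estimate (4.6) gives $J\le1+C_nJ^{1/2}$. Thus $J$ is bounded independently of $N$.

It follows that $v$ is bounded in $\mathcal W(V)$. By (4.8), (2.2) and $|B|\le C_n$, the fluxes and sources in (3.2) and (3.3) are bounded in $L^1(Q)$, and so are $\nabla B$ and $\nabla\theta$. By compactness, $(v,B,\theta)$ converges a.e. along a sequence $N\to\infty$.

Apply (S) to (3.1), treating the bounded elastic and convective stresses as the right side. It shows that $\nabla v$ converges strongly in $L^2(Q)$. Therefore $2\nu_n|Dv|^2$ converges in $L^1(Q)$, and

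$$\int_QR=\int_Q(2\nu_n|Dv|^2-N)_+\to0.$$

From now on we fix, for each $n$, a value of $N$ and a solution such that

$$\int_QR\le n^{-p}.\tag{4.9}$$

## 5. Closing the estimates

**Proposition 6.** *The following hold uniformly in $n$.*

1. *$J\le C$, and $B$ is bounded in $L^\infty L^p$.*
2. *$\sqrt\lambda\,b$ is bounded in $L^{2+}$.*
3. *$P_n$ and $\chi_n\theta|B||Dv|$ are bounded in $L^{1+}$.*
4. *$\tilde S$ is bounded in $L^{1+}$, and in $L^{\ell_0+}$ if $d\le3$.*

### Proof in case (I)

Put $w=-\eta$, $\sigma=r-s$ and $\tau=1/(p-1)\le\frac12$. By (I), $\sigma(p-1)<1$ and $2+2\tau-m<L$. We can therefore fix $\beta\in(0,1)$ with

$$\sigma(p-1)\le\beta,\qquad\vartheta:=\frac{2+2\tau-m}{r+\beta+2/d}<1.\tag{5.1}$$

**Step 1: the $L^p$ entropy estimate.** We have $\nabla w=Y-c_vX$, and so

$$\lambda Y-\kappa X=\lambda\nabla w+(c_v\lambda-\kappa)X.$$

For $\psi\in C^2(\mathbb R)$, (4.3) and the chain rule give

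$$\frac d{dt}\int_\Omega\psi(w)+\int_\Omega\psi'(w)\tilde\xi+\int_\Omega\psi''(w)\Big(\lambda|\nabla w|^2+(c_v\lambda-\kappa)X\cdot\nabla w\Big)=0.\tag{5.2}$$

By (H1), $(\kappa-c_v\lambda)^2/\lambda\le C\Theta^\sigma\kappa$. The last bracket is therefore at least $\frac12\lambda|\nabla w|^2-C\Theta^\sigma\kappa|X|^2$.

Take $\psi(w)=w_+^p/p$. Young's inequality and (5.1) give

$$Cw_+^{p-2}\Theta^\sigma\kappa|X|^2\le\Big(\tfrac12w_+^{p-1}+C'\Theta^{\sigma(p-1)}\Big)\kappa|X|^2\le\tfrac12w_+^{p-1}\tilde\xi+C'\kappa\Theta^\beta|X|^2.$$

The first term on the right is absorbed in (5.2), and the second is controlled by (4.7). Since $(\eta_0^n)^-\le\eta_0^-$, we obtain

$$\sup_t\int_\Omega w_+^p+\int_Qw_+^{p-1}\tilde\xi+\int_Q\lambda w_+^{p-2}|\nabla w|^2\le CJ.\tag{5.3}$$

**Step 2: the critical term.** Define $U\ge0$ by

$$U^2=\chi_n\Big(1+\frac{w_+^{p-1}}\theta\Big)2\nu_n|Dv|^2.$$

On $K_n$ we have $w_+\le Cn$, and hence $w_+^{p-1}/\theta\le Cn^p$. Using $2\nu_n|Dv|^2=h+R$ together with (4.6), (5.3) and (4.9), we find

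$$\int_QU^2\le\int_Q2\nu_n|Dv|^2+\int_Qw_+^{p-1}\tilde\xi+Cn^p\int_QR\le CJ.\tag{5.4}$$

By (2.1), $|B|\le C(\Theta^\tau+w_+)$. Since $2\tau\le1$,

$$\Theta^{-2\tau}|B|^2\le C\Big(1+\big(w_+^{p-1}/\Theta\big)^{2\tau}\Big)\le C\Big(1+\frac{w_+^{p-1}}\theta\Big).$$

On the support of $\chi_n$ we have $\nu_n=\nu\simeq\Theta^m$. Consequently,

$$\chi_n\theta|B||Dv|\le C\,U\,\Theta^{1+\tau-m/2}.\tag{5.5}$$

By Hölder's inequality and (4.7), $\int_Q\Theta^{2+2\tau-m}\le CJ^\vartheta$. Now (5.4) and (5.5) give

$$J\le1+CJ^{(1+\vartheta)/2}.$$

As $\vartheta<1$, this proves $J\le C$. The last factor in (5.5) is then bounded in $L^{2/\vartheta}(Q)$, so $\chi_n\theta|B||Dv|$ is bounded in $L^{1+}$.

**Step 3: integrability of $B$.** By (5.3) and Lemma 3, applied to $w_+^{p/2}$ with $\epsilon=2$, the function $w_+$ is bounded in $L^\infty L^p\cap L^{p(1+2/d)}(Q)$. By (4.5), $\ln\Theta$ is bounded in $L^\infty L^\ell$ for every finite $\ell$. Thus (2.1) shows that

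$$B\text{ is bounded in }L^\infty L^p\cap L^{p(1+2/d)}(Q).\tag{5.6}$$

Since $q+1<p(1+2/d)$, this bounds $P_n$ in $L^{1+}$.

Next let $Z=\Theta^{s/2}(w-1)_+$. Because $p\ge3$ and $s\le r$,

$$|\nabla Z|^2\le C\lambda w_+^{p-2}|\nabla w|^2+Cw_+^{p-1}\kappa|X|^2,\qquad Z^{2/(2+s)}\le\Theta+w_+.$$

By (5.3) and Lemma 3, $Z$ is bounded in $L^{2+}$. Moreover,

$$\sqrt\lambda\,b\le CZ+C\Theta^{s/2}(1+\ln\Theta).$$

Since $s<L$, assertion 2 follows.

**Step 4: the stress.** By (H1), $m/L<2/(d+2)$. Hence $\frac12+\frac m{2L}<\frac1{\ell_0}$, and $\nu_nDv=\sqrt{\nu_n}\,(\sqrt{\nu_n}Dv)$ is bounded in $L^{\ell_0+}$.

The same inequality gives $L+m\le2L/\ell_0$. Since $p>1+2/\rho$,

$$\frac1p<1-\frac2{L+m}\le1-\frac{\ell_0}L.$$

It follows that

$$\frac1L+\frac d{(d+2)p}<\frac d{d+2}+\frac{4-d}{(d+4)L}.$$

The right side is less than $1$ for $d\ge4$. Since $L\ge1+2/d$, it is at most $\frac23<\frac34=\frac1{\ell_0}$ for $d=2$, and at most $\frac{24}{35}<\frac7{10}=\frac1{\ell_0}$ for $d=3$. Hölder's inequality, (4.7) and (5.6) now give the required bound for $\theta B$. ∎

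### Proof in case (II)

Test (3.2) with $B^{q-1}$. Use (2.3), the coercivity of $P_n$, and the inequality

$$\nabla B:\nabla B^{q-1}\ge\tfrac{4(q-1)}{q^2}|\nabla B^{q/2}|^2$$

from [1, Lemma A.3(v)]. Young's inequality and (4.6) give

$$\sup_t\int_\Omega b^q+\int_Q\big(b^{2q}+|\nabla B^{q/2}|^2\big)\le CJ.\tag{5.7}$$

We claim that

$$\int_Q(\Theta b)^\ell\le CJ\quad\text{for some }\ell>2.\tag{5.8}$$

Given the claim, (4.6) yields $J\le1+CJ^{1/2+1/\ell}$, so $J\le C$. The other assertions then follow from (5.7), (5.8) and $q>1$. In particular, $\tilde S$ is bounded in $L^2(Q)$.

If $q>1+2/\rho$, then $\frac1L+\frac1{2q}<\frac12$. In this case (5.8) follows from Hölder's inequality, (5.7) and (4.7) with $\beta$ close to $1$.

Otherwise $(r-1)(q-1)>2-2/d$, which can be written as

$$2q-1+\Big(1-\frac2d\Big)<(r+1)(q-1).$$

Choose $\gamma=r+\beta$ with $0<\beta<1$, and a finite $j$ with $1<j<d/(d-2)$, such that

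$$2q-1+1/j<\gamma(q-1).\tag{5.9}$$

Define $k$ by $\frac1k=\frac1\ell-\frac1{\gamma j}$. For $\ell=2$ we have

$$1<k<2q,\qquad\frac\ell\gamma+\frac{\ell(1-1/k)}{2q-1}<1.\tag{5.10}$$

Indeed, the second condition is equivalent to (5.9), and the first follows from $2q/j\le2q-1+1/j<\gamma(q-1)$. Fix $\ell>2$ for which (5.10) still holds.

At each time, use the Sobolev embedding and interpolate $b$ between $L^1$, where it is bounded by (4.5), and $L^{2q}$:

$$\|\Theta b\|_\ell^\ell\le\|\Theta\|_{\gamma j}^\ell\|b\|_k^\ell\le C\big(\|\Theta^{\gamma/2}\|_{H^1}^2\big)^{\ell/\gamma}\big(\|b\|_{2q}^{2q}\big)^{\frac{\ell(1-1/k)}{2q-1}}.$$

By (5.10), this is at most $C(1+\|\Theta^{\gamma/2}\|_{H^1}^2+\|b\|_{2q}^{2q})$. Integration in time, with (4.7) and (5.7), proves (5.8). ∎

## 6. Passage to the limit

We now denote the approximate solutions by $(v_n,B_n,\theta_n)$.

**Compactness.** By (2.2), (4.5), (4.6) and Proposition 6, the quantities $\lambda(\theta_n)\nabla B_n$, $\lambda(\theta_n)Y_n$, $B_n\otimes v_n$ and $\chi_n\mathcal A_n$ are bounded in $L^{1+}$. By Poincaré's inequality, $\ln\theta_n$ and $\ln\det B_n$ are bounded in $L^2H^1$. Hence $\eta_n$ is bounded in $L^2(Q)$, and $\eta_nv_n$ is bounded in $L^{1+}$. Together with (4.8), these bounds make $B_n$ and $\theta_n$ relatively compact in $L^1(Q)$.

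By (3.1), $\partial_tv_n$ is bounded in $L^1(0,T;(V\cap W^{1,\infty})^*)$. The space $V\cap W^{1,\infty}$ is dense in $L^2_{\rm div}$, since it contains the smooth compactly supported solenoidal fields. By [13, Corollary 4], $v_n$ is relatively compact in $L^2(Q)$.

Along a subsequence, therefore:

- $(v_n,B_n,\theta_n)\to(v,B,\theta)$ a.e. in $Q$, and in $L^2\times L^1\times L^1$ for a.e. $t$;
- $v_n\to v$ in $L^\ell(Q)$ for all $\ell<2+4/d$;
- $\nabla v_n\rightharpoonup\nabla v$ in $L^2(Q)$, while $\nabla B_n\rightharpoonup\nabla B$ and $\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^1(Q)$.

The trace inequality $\|u\|_{L^2(\partial\Omega)}^2\le C\|u\|_2\|u\|_{H^1}$ also gives $v_n\to v$ in $L^2(\Sigma)$.

By (4.5) and Fatou's lemma, $\ln\theta,\ln\det B\in L^\infty L^1$. Thus $\theta>0$ and $B\in\mathbb S_+$ a.e. It follows that, almost everywhere,

$$\chi_n(\theta_n,B_n)\to1,\quad\zeta_n(|v_n|)\to1,\quad\nu_n(\theta_n)\to\nu(\theta),\quad P_n(\theta_n,B_n)\to P(\theta,B).$$

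**The balance laws.** Consider the densities, fluxes and sources in (3.1)–(3.3) and (4.3), other than $h$ and $\tilde\xi$. Each is a sum of terms bounded in $L^{1+}$. Each term either converges a.e., or is an a.e. convergent coefficient times $\nabla v_n$, $\nabla B_n$ or $\nabla\theta_n$. Lemma 4 identifies all their weak limits. This proves (1.3) and the equation for $B$.

For the remaining terms, (4.9) and $\theta_n\ge1/n$ give

$$\int_Q(R_n+R_n/\theta_n)\le2n^{1-p}\to0.$$

We may therefore replace $h$ by $2\nu_n|Dv_n|^2$ in (3.3) and (4.3). The sequences

$$\sqrt{\nu_n}\,Dv_n,\qquad\sqrt{\nu_n/\theta_n}\,Dv_n,\qquad\sqrt{\kappa(\theta_n)}\,X_n,\qquad\sqrt{\lambda(\theta_n)}\,G_n$$

are bounded in $L^2(Q)$. By Lemma 4 they converge weakly to the corresponding expressions in $(v,B,\theta)$. Weak lower semicontinuity, and Fatou's lemma for $P_n:(I-B_n^{-1})\ge0$, give the two inequalities in (1.4) with integrable right sides. Equality (1.5) follows from (4.2) and (4.9).

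The equations and the bounds give $v\in C_w([0,T];L^2_{\rm div})$ and $B\in C_w([0,T];L^p)$, with $v(0)=v_0$ and $B(0)=B_0$. The rest of (a) follows from (4.7) and (5.6)–(5.8).

**Initial data.** Let $\Phi(B)=\sqrt{1+|B|^2}$. This function is strictly convex and has bounded gradient. Use (4.1), equation (3.2) tested with $\Phi'(B_n)$, and (4.4) with $\beta=\frac12$. Discard the dissipative terms, estimate the others by the $L^{1+}$ bounds and Hölder's inequality, and let $n\to\infty$. For some $\delta>0$, a.e. $t$, and every Lipschitz $\phi\ge0$ on $\Omega$, we obtain

$$\|v(t)\|_2^2\le\|v_0\|_2^2+Ct^\delta,\qquad\int_\Omega\Phi(B(t))\le\int_\Omega\Phi(B_0)+Ct^\delta,$$

$$\int_\Omega\sqrt{\Theta(t)}\,\phi\ge\int_\Omega\sqrt{\Theta_0}\,\phi-C\|\phi\|_{W^{1,\infty}}t^\delta.$$

The first two inequalities extend to every $t$ by weak continuity and lower semicontinuity.

The first gives $v(t)\to v_0$ in $L^2$. The second, with weak continuity, shows that the nonnegative function

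$$\Phi(B(t))-\Phi(B_0)-\Phi'(B_0):(B(t)-B_0)$$

tends to zero in $L^1$. By strict convexity, $B(t)\to B_0$ in measure, and hence in $L^\ell$ for every $\ell<p$.

Equality (1.5) now gives $\int\Theta(t)\to\int\Theta_0$. Approximating $\sqrt{\Theta_0}$ in $L^2$ by nonnegative Lipschitz functions, the third inequality gives $\liminf_{t\to0}\int\sqrt{\Theta(t)\Theta_0}\ge\int\Theta_0$. Expanding the square shows that $\sqrt{\Theta(t)}\to\sqrt{\Theta_0}$ in $L^2$. Thus $\theta(t)\to\theta_0$ in $L^1$, and $(v,B,\theta)$ is a weak solution.

**Proof of (c).** Completing the square shows that the last bracket in (5.2) is at least $-\Lambda\kappa|X|^2$. With $\psi(w)=e^{\varepsilon w}$, the approximate solutions therefore satisfy

$$\frac d{dt}\int_\Omega e^{\varepsilon w}+\varepsilon(1-\varepsilon\Lambda)\int_\Omega e^{\varepsilon w}\kappa|X|^2\le0.$$

Fatou's lemma and the choice of $\eta_0^n$ give the inequality in (c). Exponential integrability of $B$ follows from $|B|\le C(1+f(B))$ and

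$$e^{\epsilon f(B)}=e^{-\epsilon\eta}\theta^{c_v\epsilon}\le e^{-2\epsilon\eta}+\theta^{2c_v\epsilon}$$

with $\epsilon$ small. If $\Lambda=0$, take the power $1/\varepsilon$ in the inequality in (c) and let $\varepsilon\to\infty$.

## 7. Pressure and local energy

Let $d\le3$ and $\partial\Omega\in C^{1,1}$. For $\psi\in L^k(\Omega)$, $1<k<\infty$, let $\mathcal N\psi$ be the mean-zero solution of

$$\Delta u=\psi-\frac1{|\Omega|}\int_\Omega\psi,\qquad\partial_{\mathbf n}u=0.$$

It satisfies $\|\mathcal N\psi\|_{W^{2,k}}\le C\|\psi\|_k$ [14, Chapter 2]. On $\tilde V=\{\phi\in H^1(\Omega)^d:\phi\cdot\mathbf n=0\}$, define

$$\mathcal F_n(\phi)=\int_\Omega\big(\tilde S_n-\zeta_n(|v_n|)v_n\otimes v_n\big):\nabla\phi+\alpha\int_{\partial\Omega}v_n\cdot\phi-\int_\Omega g\cdot\phi.$$

Define $\pi_n\in L^2(Q)$ by $\int_\Omega\pi_n\psi=\mathcal F_n(\nabla\mathcal N\psi)$ for $\psi\in L^2(\Omega)$.

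For $\phi\in\tilde V$, the field $\phi-\nabla\mathcal N\operatorname{div}\phi$ lies in $V$. Since $v_n$ is orthogonal to gradients, (3.1) gives

$$\frac d{dt}\int_\Omega v_n\cdot\phi+\mathcal F_n(\phi)=\int_\Omega\pi_n\operatorname{div}\phi\qquad(\phi\in\tilde V).\tag{7.1}$$

In particular, $\partial_tv_n\in L^2(0,T;\tilde V^*)$.

By Proposition 6, $\tilde S_n$ is bounded in $L^\ell(Q)$ for some $\ell\in(\ell_0,1+2/d]$. In case (II) take $\ell=1+2/d$. As $\ell\le2$, duality gives

$$\|\pi_n\|_\ell\le C\big(\|\tilde S_n\|_\ell+\|v_n\|_{2\ell}^2+\|v_n\|_{H^1}+\|g\|_2\big)\quad\text{for a.e. }t.$$

Hence $\pi_n\rightharpoonup\pi$ in $L^\ell(Q)$ along a subsequence, and (7.1) passes to the limit.

For a test function $\varphi$ we have $v_n\varphi\in L^2(0,T;\tilde V)$, so $v_n\varphi$ is admissible in (7.1). Add (3.3) tested with $\varphi$. With $\Gamma_n(y)=\zeta_n(y)y^2-Z_n(y)$, the result is

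$$\begin{aligned}
&\int_Q\Big(-E_n\partial_t\varphi+\big[\kappa(\theta_n)\nabla\theta_n+\tilde S_nv_n-(c_v\theta_n+\Gamma_n(|v_n|)+\pi_n)v_n\big]\cdot\nabla\varphi\Big)\\
&\qquad+\int_Q(R_n-g\cdot v_n)\varphi+\alpha\int_\Sigma|v_n|^2\varphi=\int_\Omega\big(\tfrac12|v_0|^2+c_v\theta_0^n\big)\varphi(0).
\end{aligned}$$

Here $|\Gamma_n(y)|\le y^2$, and $\Gamma_n(y)=y^2/2$ for $y\le n$. Both $3$ and the conjugate exponent $\ell'$ are smaller than $2+4/d$, so $v_n\to v$ strongly in $L^3(Q)\cap L^{\ell'}(Q)$. This handles the cubic, stress and pressure terms. The other terms were treated in Section 6. We obtain (1.6), and Theorem 1 is proved. ∎

**Remark 7.** The hypotheses of [1, Theorem 3.1] imply (H1)–(H3) and (II). Our solution then also has the remaining properties listed in [1, Definition 3.1].

- For $q\ge2$, testing (3.2) with $B$ and using (5.7) bounds $\nabla B$ in $L^2(Q)$.
- For $q<2$, the inequality $|\nabla B|\le2|B^{1-q/2}\nabla B^{q/2}|$ from [1, Lemma A.3(vi)], with (5.7), bounds $\nabla B$ in $L^{4q/(q+2)}(Q)$.
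- The same bounds hold for $\nabla\eta$, since $\ln\theta,\ln\det B\in L^2H^1$.
- The momentum flux converges weakly in $L^{1+2/d}(Q)$, and the flux and source of (3.2) converge weakly in $L^{2q/(q+1)}(Q)$. This gives the time regularity and the classes of test functions used in [1].
- The one-sided initial condition for $\eta$ follows from the entropy inequality in (1.4).
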